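\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsfonts,amssymb,amsmath,mathrsfs,cite}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}

\title{A short proof of the completeness theorem for the eigenfunctions of the complex Schr\"odinger operator $\LL_c=-d^2/dx^2+cx^{2/3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We give a short proof of Tumanov's theorem that the Dirichlet eigenfunctions of $\LL_c=-d^2/dx^2+cx^{2/3}$ are complete in $L_2(\RR_+)$ for $|\arg c|<\pi/2+\theta_0$, with the same constant $\theta_0\in(\pi/10,\pi/9)$. One differential inequality and one energy identity take the place of asymptotic formulas, Stokes graphs and connection coefficients.
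\end{abstract}
\frenchspacing

\section*{Introduction}

This note concerns the operator
$$
\LL_c=-\frac{d^2}{dx^2}+cx^{2/3},\qquad c\in\CC\setminus\{0\},
$$
in $L_2(\RR_+)$ with the boundary condition $y(0)=0$.

The classical route to completeness is due to Keldysh \cite{Keldysh}. A vector orthogonal to all eigenfunctions gives rise to an entire function of the spectral parameter, here of order at most $2$. This function is bounded away from a sector of opening $|\arg c|$, so the Phragm\'en--Lindel\"of principle settles the case $|\arg c|<\pi/2$. The argument fails at $c=i$, which is a case of a problem posed by Almog \cite{Almog}. Savchuk and Shkalikov \cite{Savchuk} passed the corresponding barrier for the potential $cx$, and Tumanov \cite{T1} then proved the theorem below. For $0\le\theta\le\pi/6$ put
\begin{equation}
\label{rho}
\rho(\theta)=\re\Bigl(e^{-3i\theta/2}\int_0^{\tan\theta}\sqrt{s(1+is)}\,ds\Bigr)-\frac{\pi}{8}\sin\Bigl(\frac{\pi}{4}-\frac{3\theta}{2}\Bigr).
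\end{equation}

\begin{Theorem}
\label{main}
The function $\rho$ has exactly one zero $\theta_0$, and $\pi/10<\theta_0<\pi/9$. If $|\arg c|<\pi/2+\theta_0$, then the eigenfunctions of $\LL_c$ form a complete system in $L_2(\RR_+)$.
\end{Theorem}

Since $\sqrt{s^2-is}=e^{-i\pi/4}\sqrt{s(1+is)}$, the equation $\rho(\theta)=0$ is the transcendental equation of \cite{T1}, so the constant is the same.

We know of two earlier proofs. The one in \cite{T1} uses uniform asymptotics near a singular turning point, Stokes graphs and transition matrices. The closest to ours is Tumanov's later proof \cite{T2}, which covers all potentials $cx^\alpha$, $0<\alpha<2$. It applies Liouville--Green asymptotics along several complex paths and solves a connection problem to describe the decaying solution on the whole semi-axis. It also takes from \cite{T1} the simplicity of the spectrum, the construction and order of an entire decaying solution, and a uniqueness lemma.

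We keep the frame of \cite{Savchuk,T1,T2}: a scalar entire function, one additional ray inside the sector, and Levinson's argument at the end. The idea of going round the turning point in the complex plane is also in \cite{T2}. The proof becomes shorter for three reasons.
\begin{itemize}
\item The decaying solution has to be estimated near \emph{one point} only, the point where $\im(cx^{2/3}-\lambda)$ changes sign. An energy identity then bounds its norm, and no connection problem arises.
\item An upper bound at that point is enough, and it follows from a differential inequality (Lemma \ref{basic}).
\item We continue the Weyl solution of the \emph{self-adjoint} operator $\LL_1$. The same inequality then yields the eigenfunctions and the order of the entire function, without any study of the spectrum of $\LL_c$.
\end{itemize}
The individual tools are classical. Rotation of the variable is the complex scaling used for such operators by Davies \cite{Davies}. The combinations $w'\pm pw$ below come from the Liouville--Green method \cite{Olver}, and the energy identities are forms of Green's formula. No result of \cite{Savchuk,T1,T2} is used.

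\section*{\S1 Some spectral facts about $\LL_1$ and $\LL_c$}

The domain of $\LL_c$ consists of all $y\in L_2(\RR_+)$ that are locally in $W_2^2$ and satisfy $y(0)=0$ and $-y''+cx^{2/3}y\in L_2(\RR_+)$. After a dilation and, if necessary, complex conjugation, we may assume that
$$
c=e^{4i\gamma},\qquad 0\le\gamma<\pi/6 .
$$
Put $\Lambda=\{re^{i\phi}: r\ge0,\ 0\le\phi\le4\gamma\}$. All fractional powers are principal, $\|\cdot\|$ is the norm of $L_2(\RR_+)$, and $C$ denotes positive constants independent of the spectral parameter.

Let $\varphi_1(z,\mu)$ and $\varphi_2(z,\mu)$ be the solutions of
\begin{equation}
\label{weq}
w''=(z^{2/3}-\mu)w
\end{equation}
with $\varphi_1=\varphi_2'=0$ and $\varphi_1'=\varphi_2=1$ at $z=0$. By successive approximations, they are entire in $\mu$, holomorphic in $\re z>0$, and continuous up to $z=0$ together with their derivatives. The next statement is standard Weyl theory for the positive self-adjoint operator $\LL_1$, whose spectrum $\{\mu_n\}$ is discrete (see \cite[Ch.~9]{Teschl}).

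\begin{Proposition}
\label{weyl}
There is a meromorphic function $m(\mu)$, whose poles are the points $\mu_n>0$ and are simple, such that for $\mu\notin\{\mu_n\}$ the solution $w=\varphi_2+m\varphi_1$ satisfies
$$
w',\ (1+z^{1/3})w\in L_2(\RR_+).
$$
Moreover, $|m(\mu)|\le C(1+|\mu|^2)/|\im\mu|$.
\end{Proposition}

Here the integrability holds because $w$, after subtraction of a cut-off function, belongs to the domain of $\LL_1$ and hence to its form domain. The bound on $m$ holds for every Nevanlinna function, by its integral representation.

\begin{Proposition}
\label{lax}
For $f\in L_2(\RR_+)$ and $\lambda\notin\Lambda$ the equation
\begin{equation}
\label{ueq}
-u''+(cx^{2/3}-\lambda)u=f
\end{equation}
has a solution $u_\lambda\in W_2^1(\RR_+)$ with $u_\lambda(0)=0$ and $\|u_\lambda\|\le\|f\|/\dist(\lambda,\Lambda)$.
\end{Proposition}
\noindent{\bf Proof.} The numbers $1$, $c$, $-\lambda$ lie in an open half-plane bounded by a line through $0$. So the Lax--Milgram theorem applies to the form $\|u'\|^2+c\|x^{1/3}u\|^2-\lambda\|u\|^2$ on $\{u\in W_2^1: u(0)=0,\ x^{1/3}u\in L_2\}$. The modulus of this form is at least $\dist(\lambda,\Lambda)\|u\|^2$, which gives the bound.\qquad$\Box$

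\section*{\S2 Auxiliary estimates}

If $y''=qy+g$ and $|q|\le A^2$ on a segment $[a,b]\subset\CC$, with $A\ge1$, then Gronwall's inequality for $A|y|+|y'|$ gives
\begin{equation}
\label{gronwall}
|y(b)|+|y'(b)|\le Ae^{A|b-a|}\Bigl(|y(a)|+|y'(a)|+\int_a^b|g|\,|dz|\Bigr).
\end{equation}

We need one sharper estimate. Let $\mu\notin\{\mu_n\}$, and let $w$ be the solution of Proposition \ref{weyl}. On the set $\Omega=\{z:\re z>0,\ z^{2/3}-\mu\notin(-\infty,0]\}$ put
$$
p=\sqrt{z^{2/3}-\mu},\qquad w_\pm=w'\pm pw,\qquad M=\max(|w_+|,|w_-|).
$$
Then $M\ge\max(|w'|,|pw|)>0$.

\begin{Lemma}
\label{basic}
Suppose that $[r_0,\infty)\subset\Omega$ and that $2\re p\ge|p'/p|$ on this ray. If $r\ge r_0$ and $\Gamma\subset\Omega$ is a smooth arc from $r$ to $z_1$, then
\begin{equation}
\label{key}
\log\frac{M(z_1)}{M(r_0)}\le-\int_{r_0}^r\re p\,dz+\int_\Gamma|\re(p\,dz)|+\int_{[r_0,r]\cup\Gamma}\Bigl|\frac{dp}{p}\Bigr| .
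\end{equation}
\end{Lemma}
\noindent{\bf Proof.} By \eqref{weq}, $w_\pm'=\pm pw_\pm\pm p'w$. Along the path the function $\log M$ is Lipschitz. Since $|pw|\le M$, at almost every point
$$
d\log M\le\pm\re(p\,dz)+|dp/p|,
$$
for any sign such that $|w_\pm|=M$ at that point. It remains to show that the lower sign may be used on $[r_0,\infty)$. There the function
$$
E=\tfrac14\bigl(|w_+|^2-|w_-|^2\bigr)=\re(w'\,\overline{pw})
$$
satisfies
$$
E'=(|w'|^2+|pw|^2)\re p+\re(w'\,\overline{p'w})\ge\bigl(2\re p-|p'/p|\bigr)|pww'|\ge0 .
$$
Thus $E$ is nondecreasing, and it is integrable by Proposition \ref{weyl}. Hence $E\le0$, that is, $M=|w_-|$.\qquad$\Box$
\bigskip

Now rotate the variable. From here on $\lambda$ and $\mu$ are related as follows:
$$
\omega=e^{3i\gamma/2},\qquad \lambda=e^{3i\gamma}\mu,\qquad \Y(x,\lambda)=w(\omega x,\mu),\quad x\ge0 .
$$
Then
\begin{equation}
\label{Yeq}
\Y''=(cx^{2/3}-\lambda)\Y,\qquad \Y(0,\lambda)=1,\qquad \Y'(0,\lambda)=\omega m(\mu).
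\end{equation}

\begin{Lemma}
\label{rough}
For all $x\ge0$ and $\mu\notin\{\mu_n\}$,
$$
|\Y(x,\lambda)|+|\Y'(x,\lambda)|\le(1+|m(\mu)|)\,e^{C(1+|\mu|^2)-x}.
$$
\end{Lemma}
\noindent{\bf Proof.} Define $r_0$ by $r_0^{2/3}=10(1+|\mu|)$. For $|z|\le r_0$, inequality \eqref{gronwall} with $A=2r_0^{1/3}$ gives
$$
|w(z)|+|w'(z)|\le(1+|m|)\exp(Cr_0^{4/3}).
$$
This proves the lemma for $x\le r_0$ and gives a bound of the same form for $M(r_0)$.

For $|z|\ge r_0$ we have $|p-z^{1/3}|\le|z|^{1/3}/10$, $|p|\ge1$ and $|p'/p|\le1/|z|$. So for $x\ge r_0$ Lemma \ref{basic} applies with $r=x$ and with the circular arc $\Gamma$ from $x$ to $\omega x$. On this arc
$$
\int_\Gamma|\re(z^{1/3}dz)|=\tfrac34(1-\cos2\gamma)\,x^{4/3}\le\tfrac38x^{4/3}.
$$
Therefore the right side of \eqref{key} is at most
$$
-\tfrac23\bigl(x^{4/3}-r_0^{4/3}\bigr)+\bigl(\tfrac38+\tfrac1{10}\bigr)x^{4/3}+\log x+1\le r_0^{4/3}+C-x .
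$$
Since $|\Y(x,\lambda)|+|\Y'(x,\lambda)|\le2M(\omega x)$, the lemma follows.\qquad$\Box$

\begin{Proposition}
\label{entire}
The functions $y_n(x)=\varphi_1(\omega x,\mu_n)$ are eigenfunctions of $\LL_c$. If $f\in L_2(\RR_+)$ and $\int_0^\infty y_nf\,dx=0$ for all $n$, then
$$
\F(\lambda)=\int_0^\infty\Y(x,\lambda)f(x)\,dx
$$
extends to an entire function of order at most $2$.
\end{Proposition}
\noindent{\bf Proof.} By Lemma \ref{rough}, $\F$ is holomorphic for $\mu\notin\{\mu_n\}$. As $\mu\to\mu_n$, the function $(\mu-\mu_n)\Y$ is dominated by a multiple of $e^{-x}$ and tends to $a_ny_n$, where $a_n\ne0$ is the residue of $m$. Hence $y_n\in L_2(\RR_+)$, so $y_n$ is an eigenfunction. Also $(\mu-\mu_n)\F\to0$, so the singularity is removable.

On the circle $|\mu|=R$ we have $|\mu^2-R^2|=2R|\im\mu|$. By Lemma \ref{rough} and the bound on $m$, the inequality $|(\mu^2-R^2)\F|\le e^{C(1+R^2)}$ holds on this circle, and hence inside it. Take $R=2|\mu|$.\qquad$\Box$

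\section*{\S3 Proof of the completeness theorem}

The following lemma provides the additional ray.

\begin{Lemma}
\label{ray}
Let $4\gamma=\pi/2+\theta$, where $0\le\theta<\pi/6$ and $\rho(\theta)<0$. Then there is $\beta\in(3\gamma,\pi/2)$ such that $\|\Y(\cdot,\lambda)\|=O(|\lambda|)$ as $\lambda\to\infty$ along the ray $\arg\lambda=\beta$.
\end{Lemma}
\noindent{\bf Proof.} Let $\arg\lambda=\beta\in(3\gamma,\pi/2]$. The function $\im(cx^{2/3}-\lambda)$ changes sign at the point
$$
x_*=\bigl(|\lambda|\sin\beta/\sin4\gamma\bigr)^{3/2}.
$$
In the variable $t=z^{2/3}/|\mu|$, the zero of $p$ and the point $z=\omega x_*$ become
$$
\nu=e^{i(\beta-3\gamma)}\qquad\text{and}\qquad t_*=e^{i\gamma}\frac{\sin\beta}{\sin4\gamma},
$$
and we have
\begin{equation}
\label{geom}
t_*-\nu=e^{i(\pi-3\gamma)}\frac{\sin(4\gamma-\beta)}{\sin4\gamma}.
\end{equation}
Furthermore, $p\,dz=\frac32|\mu|^2\,dS$, where
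$$
S(t)=\int_0^t\sqrt{\tau}\,\sqrt{\tau-\nu}\,d\tau .
$$
The function $S$ is holomorphic in the plane cut along the horizontal rays going left from $0$ and from $\nu$, and it is continuous at these two points.

\medskip
\noindent\emph{Choice of $\beta$.} Put $\sigma=\re S(t_*)$. Integration along $[0,\nu]$ and then $[\nu,t_*]$ shows that $\sigma$ is continuous in $\beta$, and that $S(\nu)=-i\pi\nu^2/8$. For $\beta=\pi/2$ we have $\nu^2=e^{i(\pi/4-3\theta/2)}$ and, by \eqref{geom}, $t_*=\nu(1+i\tan\theta)$. The substitution $\tau=\nu(1+is)$ then gives
$$
\sigma=\re\Bigl(-\frac{i\pi}{8}\nu^2+e^{3\pi i/4}\nu^2\int_0^{\tan\theta}\sqrt{s(1+is)}\,ds\Bigr)=-\rho(\theta)>0 .
$$
We fix $\beta\in(3\gamma,\pi/2)$ for which $\sigma$ is still positive. On this ray $m(\mu)=O(|\mu|)$ by Proposition \ref{weyl}.

\medskip
\noindent\emph{The estimate near $x_*$.} Fix $T>0$ so large that $\arg(T-\nu)$ and $\arg(T-t_*)$ lie in $(-\gamma,0)$. As $t$ runs along the segment from $t_*$ to $T$, we have
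$$
0\le\arg t\le\gamma,\qquad -\gamma<\arg(t-\nu)\le\pi-3\gamma,\qquad -\gamma<\arg dt<0 .
$$
The middle relation follows from \eqref{geom} and the convexity of the sector it describes. So the segment avoids the cuts, and $-3\gamma/2<\arg dS<\pi/2-\gamma$ on it. Hence $\re S$ increases from $t_*$ to $T$.

For real $z\ge1$ we have $|p|^2\ge\im\mu$ and $\arg\mu-\pi<\arg p^2<0$. Therefore
$$
\re p\ge\sqrt{\im\mu}\,\sin\bigl(\tfrac12\arg\mu\bigr),\qquad |p'/p|\le1/\im\mu,
$$
and for large $|\mu|$ Lemma \ref{basic} applies with $r_0=1$. Take $r=(|\mu|T)^{3/2}$, and let $\Gamma$ correspond to the segment from $T$ to $t_*$. The first two terms on the right of \eqref{key} add up to
$$
\int_0^1\re p\,dz-\tfrac32|\mu|^2\re S(T)+\tfrac32|\mu|^2\re\bigl(S(T)-S(t_*)\bigr)=-\tfrac32\sigma|\mu|^2+O(|\mu|^{1/2}).
$$
The third term is bounded, because $dp/p=dt/(2(t-\nu))$. By \eqref{gronwall}, $\log M(1)\le C|\mu|^{1/2}$. Thus
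$$
M(\omega x_*)\le\exp\bigl(-\tfrac32\sigma|\mu|^2+C|\mu|^{1/2}\bigr).
$$
Also $|p(\omega x_*)|^2=|\mu|\,|t_*-\nu|\to\infty$, so $|\Y|+|\Y'|\le2M(\omega x_*)$ at $x_*$. One more application of \eqref{gronwall}, with $A=C|\mu|^{1/2}$, gives for large $|\lambda|$
\begin{equation}
\label{near}
|\Y(x,\lambda)|+|\Y'(x,\lambda)|\le1\qquad\text{for }|x-x_*|\le1 .
\end{equation}

\medskip
\noindent\emph{The estimate of the norm.} Let $J=\im(\Y'\,\overline{\Y})$. By \eqref{Yeq} and Lemma \ref{rough},
$$
J'=\sin4\gamma\,\bigl(x^{2/3}-x_*^{2/3}\bigr)|\Y|^2,\qquad J(0)=O(|\lambda|),\qquad J(+\infty)=0 .
$$
Integrate separately over $(0,x_*)$ and $(x_*,\infty)$, and use \eqref{near}:
$$
\sin4\gamma\int_0^\infty\bigl|x^{2/3}-x_*^{2/3}\bigr|\,|\Y|^2\,dx=J(0)-2J(x_*)=O(|\lambda|).
$$
For $|x-x_*|\ge1$ the weight in this integral is at least $\frac23(x_*+1)^{-1/3}\ge|\lambda|^{-1/2}/C$. Together with \eqref{near}, this gives $\|\Y\|^2=O(|\lambda|^{3/2})$.\qquad$\Box$
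\bigskip

\noindent{\bf Proof of Theorem \ref{main}.} In Parts I and II we prove completeness when either $4\gamma<\pi/2$ or the hypothesis of Lemma \ref{ray} holds. Part III identifies this range with $4\gamma<\pi/2+\theta_0$. We use the Phragm\'en--Lindel\"of principle in the following form: a holomorphic function of order at most $a$ in a closed sector of opening less than $\pi/a$ is bounded if it is bounded on the sides.

Let $f\in L_2(\RR_+)$ satisfy $\int_0^\infty y_nf\,dx=0$ for all $n$. We must show that $f=0$. Let $u_\lambda$ and $\F$ be as in Propositions \ref{lax} and \ref{entire}. For small $\varepsilon>0$ denote by $\Lambda_\varepsilon$ the sector $-\varepsilon<\arg\lambda<4\gamma+\varepsilon$. Outside $\Lambda_\varepsilon$ we have $\|u_\lambda\|=O(1/|\lambda|)$.

\bigskip
\noindent{\bf Part I.} We show that $\F$ is a polynomial. By \eqref{ueq}, \eqref{Yeq} and Lemma \ref{rough}, Green's formula gives
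\begin{equation}
\label{green}
\F(\lambda)=u_\lambda'(0),\qquad\lambda\notin\Lambda .
\end{equation}
As $\lambda\to\infty$ outside $\Lambda_\varepsilon$, equation \eqref{ueq} shows that $u_\lambda''$ is bounded in $L_2(0,1)$. Since
$$
u_\lambda'(0)=2\int_0^1u_\lambda\,dx-\int_0^1(1-x)^2u_\lambda''\,dx,
$$
the function $\F$ is bounded outside $\Lambda_\varepsilon$.

If $4\gamma<\pi/2$, then $\Lambda_\varepsilon$ has opening less than $\pi/2$ for small $\varepsilon$. Otherwise the ray of Lemma \ref{ray}, on which $\F=O(|\lambda|)$, divides $\Lambda_\varepsilon$ into two sectors. Their openings $\beta+\varepsilon$ and $4\gamma-\beta+\varepsilon$ are less than $\pi/2$ for small $\varepsilon$. In both cases the Phragm\'en--Lindel\"of principle, applied to $\F(\lambda)/(\lambda+1)$, shows that $\F=O(1+|\lambda|)$ in the whole plane. Hence $\F$ is a polynomial.

\bigskip
\noindent{\bf Part II.} We deduce that $f=0$. Fix $X>0$. For every $\lambda\in\CC$ let $v_\lambda$ be the solution of \eqref{ueq} on $[0,X]$ with
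$$
v_\lambda(0)=0,\qquad v_\lambda'(0)=\F(\lambda).
$$
Then $\lambda\mapsto v_\lambda\in L_2(0,X)$ is entire, and by \eqref{gronwall} and Part I its order is at most $1/2$. By \eqref{green}, $v_\lambda=u_\lambda$ on $[0,X]$ for $\lambda\notin\Lambda$. So $v_\lambda\to0$ as $\lambda\to\infty$ outside $\Lambda_\varepsilon$. The opening of $\Lambda_\varepsilon$ is less than $2\pi$, so the theorems of Phragm\'en--Lindel\"of and Liouville give $v_\lambda\equiv0$. By \eqref{ueq}, $f=0$ on $(0,X)$, and $X$ is arbitrary.

\bigskip
\noindent{\bf Part III.} It remains to study $\rho$. Denote the first term of \eqref{rho} by $B(\theta)$. The substitution $s=\tan\tau$ gives
$$
B(\theta)=\int_0^\theta k(\tau)\cos\frac{3\theta-\tau}{2}\,d\tau,\qquad k(\tau)=\frac{\sqrt{\sin\tau}}{\cos^3\tau}.
$$
Since $k$ increases, $B'(\theta)\ge k(\theta)(\cos\theta-3\theta/2)\ge0$ on $[0,\pi/6]$. Hence $\rho$ is strictly increasing.

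For $s=\tan\tau$ with $0\le\tau\le\theta$, the number
$$
\re\bigl(e^{-3i\theta/2}\sqrt{1+is}\bigr)=\frac{\cos\frac12(3\theta-\tau)}{\sqrt{\cos\tau}}
$$
lies between $\cos(3\theta/2)$ and $\sqrt{\cos\theta}$. Therefore
$$
\frac23\tan^{3/2}\theta\,\cos\frac{3\theta}{2}\le B(\theta)\le\frac23\,\frac{\sin^{3/2}\theta}{\cos\theta}.
$$
For $\theta=\pi/9$ we have $\tan\theta>1/3$, so $B(\theta)>1/9$ and $\rho(\pi/9)>1/9-\pi^2/96>0$.

For $\theta=\pi/10$ we have $\pi/4-3\theta/2=\theta$ and $\sin\theta=(\sqrt5-1)/4<0.31$. Hence
$$
\frac{\sin\theta}{\cos^2\theta}<\frac{0.31}{0.9}<0.345<\Bigl(\frac{3\pi}{16}\Bigr)^2 .
$$
This gives $B(\theta)<\frac\pi8\sin\theta$, that is, $\rho(\pi/10)<0$.

Thus $\rho$ has a single zero $\theta_0$, this zero lies in $(\pi/10,\pi/9)$, and $\rho<0$ on $[0,\theta_0)$.\qquad$\Box$

\end{document}
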